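\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{cite}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\Yd}{Y^{\downarrow}}
\newcommand{\Yu}{Y^{\uparrow}}
\newcommand{\ey}{\varepsilon_{\hat y}}
\newcommand{\iy}{\iota_{\hat y}}

\begin{document}

\title{Complete spectrum of the DKP oscillator in a curved Snyder space: all dimensions and all representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Duffin-Kemmer-Petiau (DKP) oscillator with the Snyder-de Sitter algebra has so far been treated for spin zero and one in at most three dimensions. We solve it in every space dimension $D\geq 2$, for every nontrivial irreducible representation of the DKP algebra, and for both signs of the deformation. The Hamiltonian is self-adjoint and obeys $|E|\geq mc^{2}$. All energy levels, multiplicities and bound-state wave functions are obtained in closed form, and the list is proved to be complete. For negative deformation we count the finitely many bound states and determine the continuous spectrum with its thresholds. In three dimensions the result contains the unnatural-parity vector states for every angular momentum and corrects the levels previously given for $J=0$.

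\begin{description}
\item[Keywords:] curved Snyder space; DKP oscillator; antisymmetric tensor fields; continuous spectrum.
\item[PACS numbers:] 02.40.Gh, 03.65.Ge, 03.65.Pm.
\end{description}
\end{abstract}

\section{Introduction}

Snyder's model \cite{Snyder} introduces a fundamental scale through noncommuting coordinates while keeping Lorentz symmetry. In its extension to constant curvature, the Snyder-de Sitter (SdS) model \cite{KGS,Mignemi}, the momenta do not commute either. There are then two deformation parameters, $\alpha$ and $\eta$, which may be both positive or both negative. Exact levels in this setting are known for the harmonic \cite{Mignemi}, Dirac \cite{Stetsko} and Klein-Gordon \cite{Hemame} oscillators.

The DKP oscillator of Nedjadi and Barrett \cite{NB} is the bosonic counterpart of the Dirac oscillator. Its main difficulty is that the unnatural-parity states of spin one obey coupled radial equations \cite{NB,Kulikov}. In higher dimensions the DKP algebra has further representations \cite{Kemmer}, which describe massive antisymmetric tensor fields of rank $p$. The scalar and vector particles are the cases $p=0$ and $p=1$.

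With the SdS algebra, the DKP oscillator has been solved on the line \cite{FMB} and, for spin one in a magnetic field, in the plane \cite{Chargui}. In three dimensions Hamil, Merad and Birkandan \cite{HMB} found the scalar and the natural-parity vector levels, and treated unnatural parity only for $J=0$. For negative parameters they continued the scalar formula and restricted the quantum numbers by requiring $E^{2}\geq0$. The other work closest to ours is that of Falek, Moumni and Merad \cite{FMM}, who considered $D=3$, $\eta=0$ and both parities. They reduced the unnatural-parity problem to two coupled equations, and derived the solutions for negative $\alpha$ from those for positive $\alpha$. We know of no treatment of general $(D,p)$, even without deformation. Nor do we know of a completeness proof, or a determination of the continuous spectrum, for the deformed vector oscillator.

Our aim is the full spectral decomposition for all $D\geq2$, all ranks $p$, and all real $\alpha,\eta$ with $\alpha\eta\geq0$. The answer is given by Eqs.~(\ref{I})--(\ref{IV}) and (\ref{count}). It depends on $\alpha$ and $\eta$ through a single combination. For $D=3$, $p=1$ and positive deformation our coupled radial system is therefore equivalent to that of \cite{FMM}, and we do not claim that system as new.

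Sect.~2 sets up the algebra and the DKP matrices. In Sect.~3 we construct the Hamiltonian, and in Sect.~4 we separate the variables. Sect.~5 derives the spectrum for arbitrary rank. Sect.~6 specializes it to scalar and vector particles in three dimensions, and Sect.~7 concludes. We set $c=1$.

\section{Snyder-de Sitter algebra}

Let $\alpha\eta\geq0$, and let $g=\pm\sqrt{\alpha\eta}$ have the sign of $\alpha+\eta$. The nonrelativistic SdS algebra in $D\geq2$ dimensions is \cite{Mignemi,Stetsko}
\begin{equation}
\begin{gathered}
{}[X_i,P_j]=i\hbar\left(\delta_{ij}+\alpha X_iX_j+\eta P_jP_i+g(P_iX_j+X_jP_i)\right),\\
[X_i,X_j]=i\hbar\eta J_{ij},\qquad [P_i,P_j]=i\hbar\alpha J_{ij},
\end{gathered}
\label{alg}
\end{equation}
where the $J_{ij}$ generate rotations. For a mass $m>0$ and a frequency $\omega>0$ we define
\begin{equation}
\nu=\hbar m\omega,\qquad \kappa=\hbar^{2}(\alpha+\eta m^{2}\omega^{2}),\qquad \tau=2\nu-\kappa .
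\end{equation}
We choose $\vartheta\in[0,\pi/2]$ with $\kappa\cos^{2}\vartheta=\hbar^{2}\alpha$ and $\kappa\sin^{2}\vartheta=\nu^{2}\eta$. Wave functions are defined on $\Omega=\{y\in\mathbb{R}^{D}:\kappa r^{2}<1\}$, where $r=|y|$, with the scalar product
\begin{equation}
\langle\psi_1,\psi_2\rangle=\int_{\Omega}\psi_1^{\dagger}\psi_2\,\frac{d^{D}y}{s},\qquad s=\sqrt{1-\kappa r^{2}} .
\end{equation}
For $\kappa=0$, $s^{\nu/\kappa}$ will mean $e^{-\nu r^{2}/2}$. With $\pi_j=s\partial_j$, $Q_j=y_j/s$ and $L_{ij}=y_i\partial_j-y_j\partial_i$, we use the representation
\begin{equation}
m\omega X_j=i\sin\vartheta\,\pi_j+\nu\cos\vartheta\,Q_j,\qquad
P_j=-i\cos\vartheta\,\pi_j+\nu\sin\vartheta\,Q_j,\qquad J_{ij}=-i\hbar L_{ij}.
\label{rep}
\end{equation}
To verify it, note that $[\pi_i,\pi_j]=-\kappa L_{ij}$ and $[\pi_i,Q_j]=\delta_{ij}+\kappa Q_iQ_j$. These relations give the second line of (\ref{alg}) and
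\[
[X_i,P_j]=i\hbar(\delta_{ij}+\kappa Q_iQ_j)-\hbar^{2}gL_{ij},\qquad X_iP_j-X_jP_i=-(i\hbar+\hbar^{2}g)L_{ij}.
\]
The first line follows by reordering $\kappa Q_iQ_j=\alpha X_iX_j+\eta P_iP_j+g(X_iP_j+P_iX_j)$.

For $\alpha,\eta>0$, Eq.~(\ref{rep}) is the momentum representation of \cite{Mignemi,Stetsko,HMB}. The momentum variable there is $\sqrt{\kappa/\eta}\,y$, and the free parameter has the value chosen in \cite{HMB}. The form (\ref{rep}) also covers vanishing and negative parameters. It gives
\begin{equation}
P_j-im\omega X_j=z\,a_j,\qquad P_j+im\omega X_j=\bar z\,a_j^{\dagger},\qquad a_j=\pi_j+\nu Q_j,\qquad z=-ie^{i\vartheta}.
\end{equation}
For a polynomial $\Pi(y)$ one finds
\begin{equation}
a_j\left(s^{\nu/\kappa}\Pi\right)=s^{\nu/\kappa+1}\partial_j\Pi,\qquad
a_j^{\dagger}\left(s^{\nu/\kappa+1}\Pi\right)=s^{\nu/\kappa}\left[(2\nu+\kappa)y_j-s^{2}\partial_j\right]\Pi .
\label{poly}
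\end{equation}

We now turn to the DKP matrices. Let $\Lambda^{q}$ be the $q$-th exterior power of $\mathbb{C}^{D}$, with $\Lambda^{-1}=0$. Let $\varepsilon_j$ be exterior multiplication by the $j$-th basis vector and $\iota_j$ its adjoint. For $0\leq p\leq D-1$ take
\[
\psi=(\phi,F,G,H)\in\Lambda^{p-1}\oplus\Lambda^{p}\oplus\Lambda^{p}\oplus\Lambda^{p+1}
\]
and set
\begin{equation}
\beta^{0}\psi=(0,G,F,0),\qquad \beta^{j}\psi=(\iota_jG,\,-\iota_jH,\,-\varepsilon_j\phi,\,\varepsilon_jF).
\label{beta}
\end{equation}
In spacetime terms, with metric $g^{\mu\mu'}=\mathrm{diag}(1,-1,\dots,-1)$, the matrix $\beta^{\mu}$ acts by exterior multiplication on the $p$-form $F+e^{0}\wedge\phi$ and by contraction on the $(p+1)$-form $H+e^{0}\wedge G$. The anticommutation rules of these two operations give the DKP algebra,
\[
\beta^{\mu}\beta^{\mu'}\beta^{\mu''}+\beta^{\mu''}\beta^{\mu'}\beta^{\mu}=g^{\mu\mu'}\beta^{\mu''}+g^{\mu''\mu'}\beta^{\mu}.
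\]
For $D=3$ the ranks $p=0$ and $p=1$ are the usual $5\times5$ and $10\times10$ representations.

By Kemmer's classification \cite{Kemmer}, every nontrivial irreducible representation is either one of (\ref{beta}) or, for $D=2p$, the self-dual or anti-self-dual half of one. A spatial reflection is a symmetry of the oscillator and exchanges the two halves. Each half therefore has the same energies, with half of the total multiplicity, and it is enough to treat (\ref{beta}).

\section{DKP oscillator Hamiltonian}

The oscillator equation is
\begin{equation}
\Big[\sum_j\beta^{j}(P_j-i\eta^{0}m\omega X_j)+m\Big]\psi=E\beta^{0}\psi,\qquad \eta^{0}=2(\beta^{0})^{2}-1 .
\end{equation}
In terms of $\dd=\sum_j\varepsilon_ja_j$ and $\delta=\sum_j\iota_ja_j$, its components are
\begin{align}
mH&=-z\,\dd F, & m\phi&=-z\,\delta G, \label{con}\\
EG&=mF-\bar z\,\dd^{\dagger}H, & EF&=mG-\bar z\,\delta^{\dagger}\phi . \label{dyn}
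\end{align}
Inserting the constraints (\ref{con}) into (\ref{dyn}), we obtain
\begin{equation}
(m^{2}+A)F=mEG,\qquad (m^{2}+B)G=mEF,\qquad A=\dd^{\dagger}\dd,\quad B=\delta^{\dagger}\delta .
\label{AB}
\end{equation}

The domains are fixed as follows. The operators $\dd^{\dagger}$ and $\delta^{\dagger}$ are the closures of the differential operators on smooth forms with compact support in $\Omega$. The operators $\dd$ and $\delta$ are their adjoints, so they act in the sense of distributions with no boundary condition. Then $A$ and $B$ are self-adjoint and nonnegative. For $\kappa>0$ this choice will select the boundary behavior $F\sim s^{\nu/\kappa}$ used in \cite{HMB,FMM}.

The state space $\mathcal{K}$ consists of all square-integrable $\psi$ that obey (\ref{con}). It is a Hilbert space, parametrized by $(F,G)$, with
\[
\|\psi\|^{2}=\|F\|^{2}+m^{-2}\|\dd F\|^{2}+\|G\|^{2}+m^{-2}\|\delta G\|^{2}.
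\]
Eq.~(\ref{AB}) reads $\psi=E\,\mathcal{R}\psi$, where
\[
\mathcal{R}(F,G)=m\left((m^{2}+A)^{-1}G,\ (m^{2}+B)^{-1}F\right).
\]
This operator is injective and satisfies
\[
\langle\psi_1,\mathcal{R}\psi_2\rangle=m^{-1}\left(\langle F_1,G_2\rangle+\langle G_1,F_2\rangle\right).
\]
It is therefore self-adjoint, with norm at most $1/m$. Hence the Hamiltonian $\mathcal{H}=\mathcal{R}^{-1}$ is self-adjoint on $\mathcal{K}$, and its spectrum obeys
\begin{equation}
|E|\geq m
\label{gap}
\end{equation}
for either sign and any size of the deformation. The map $G\to-G$ reverses the sign of $E$.

We shall need one fact about the domains when $\kappa\neq0$. Every square-integrable form $s^{\nu/\kappa+1}\Pi$, with $\Pi$ a polynomial form of rank $p+1$ or $p-1$, lies in the domain of $\dd^{\dagger}$ or $\delta^{\dagger}$, respectively. Its formal image is square integrable by (\ref{poly}), so it suffices to approximate it by cutoffs. Introduce
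\begin{equation}
t=\int_0^{r}\frac{dr}{s}\in(0,T),\qquad T=\frac{\pi}{2\sqrt{\kappa}}\ \ (\kappa>0),\qquad T=\infty\ \ (\kappa\leq0).
\end{equation}
For $\kappa>0$ we have $s\sim\sqrt\kappa\,(T-t)$, and a cutoff over a distance $\varrho$ from $T$ makes an error $O(\varrho^{2\nu/\kappa+1})$ in the squared graph norm. For $\kappa<0$ we use cutoffs that recede to infinity with uniformly bounded $t$-derivative. In both cases the error tends to zero. By (\ref{poly}), it follows that every square-integrable $p$-form $s^{\nu/\kappa}\Pi$ lies in the domains of $A$ and $B$.

\section{Radial equations}

We first need the analogue of the vector spherical harmonics. Write $d_0=\sum\varepsilon_j\partial_j$, $\delta_0=\sum\iota_j\partial_j$, $\varepsilon_y=\sum y_j\varepsilon_j$, $\iota_y=\sum y_j\iota_j$ and $\hat y=y/r$. For $k\geq1$, let $W_k^{q}$ be the space of $q$-forms $w$ whose coefficients are homogeneous polynomials of degree $k-1$ and which satisfy $d_0w=\delta_0w=0$. Put
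\begin{equation}
u=k+q-1,\quad v=k+D-q-1,\quad \gamma=k+\frac{D-1}{2},\quad
\zeta=\sqrt{\frac{u}{u+v}},\quad \xi=\sqrt{\frac{v}{u+v}} .
\end{equation}
Note that $u+v=2\gamma-1$ and $\gamma\geq3/2$.

We use the following classical result on the Hodge Laplacian of the sphere $S^{D-1}$ \cite{IT,Boucetta}. For $1\leq q\leq D-1$, the eigenvalues on exact $q$-forms and on coexact $(q-1)$-forms are $uv$, with $k=1,2,\dots$. The eigenspaces consist, respectively, of the tangential parts of the forms $w\in W_k^{q}$ and of the forms $\iy w$. Their common dimension is
\begin{equation}
N_k^{q}=\dim W_k^{q}=\frac{(2k+D-2)\,(k+D-2)!}{(k+q-1)(k+D-q-1)\,(k-1)!\,(q-1)!\,(D-q-1)!}.
\label{mult}
\end{equation}
The only other eigenforms are the constants and the volume form. They correspond to $q=0$ and $q=D$, where $N_k^{0}=N_k^{D}=\delta_{k1}$. We also set $N_k^{-1}=0$.

Euler's identity gives $d_0\iota_yw=uw$ and $\delta_0\varepsilon_yw=vw$. We pair the first relation with $w'\in W_k^{q}$ and integrate by parts over the unit ball. The result is
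\[
\int_{S^{D-1}}(\iy w')^{\dagger}\,\iy w=\zeta^{2}\int_{S^{D-1}}w'^{\dagger}w .
\]
Choose in each $W_k^{q}$ a basis that is orthonormal on the sphere. To each basis element $w$ attach the following functions of $\hat y$:
\begin{equation}
Y^{-}=w(\hat y),\qquad \Yd=\zeta^{-1}\iy Y^{-},\qquad \Yu=\xi^{-1}\ey Y^{-},\qquad Y^{+}=\xi\,\ey\Yd-\zeta\,\iy\Yu .
\end{equation}
Their ranks are $q$, $q-1$, $q+1$ and $q$. For $q=0$ we omit $\Yd$ and $Y^{+}$, and for $q=D$ we omit $\Yu$ and $Y^{+}$. They satisfy
\begin{equation}
\ey\Yd=\zeta Y^{-}+\xi Y^{+},\quad \iy\Yu=\xi Y^{-}-\zeta Y^{+},\quad \ey Y^{+}=-\zeta\Yu,\quad \iy Y^{+}=\xi\Yd .
\label{rot}
\end{equation}
By the quoted result, the forms $\Yd$ and $\iy\Yu$ are an orthonormal basis of the tangential forms. Hence $\ey\Yd$ and $\Yu$ are an orthonormal basis of the normal forms. The first two relations in (\ref{rot}) are an orthogonal transformation, so the $Y$'s are an orthonormal basis of all form-valued functions on the sphere.

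Their derivatives are
\begin{equation}
\begin{aligned}
r\,d_0\Yd&=(u+v)\zeta Y^{-}-k\,\ey\Yd, & \delta_0\Yd&=0,\\
r\,\delta_0\Yu&=(u+v)\xi Y^{-}-k\,\iy\Yu, & d_0\Yu&=0,\\
r\,d_0Y^{-}&=(1-k)\xi\Yu, & r\,\delta_0Y^{-}&=(1-k)\zeta\Yd,\\
r\,d_0Y^{+}&=-(k+D-1)\zeta\Yu, & r\,\delta_0Y^{+}&=(k+D-1)\xi\Yd .
\end{aligned}
\label{der}
\end{equation}
The first three lines follow from $\zeta\Yd=r^{-k}\iota_yw$, $\xi\Yu=r^{-k}\varepsilon_yw$ and $Y^{-}=r^{1-k}w$. The last line then follows from (\ref{rot}), because $d_0$ anticommutes with $\ey$ and $\delta_0$ with $\iy$.

Write $[f]=r^{-(D-1)/2}f(t)$, so that $\|[f]Y\|^{2}=\int_0^{T}|f|^{2}dt$, and define
\[
b_{\gamma}=\frac{d}{dt}-\gamma\frac{s}{r}+\nu\frac{r}{s}.
\]
We have $\dd=s\,d_0+(\nu r/s)\ey$ and $\delta=s\,\delta_0+(\nu r/s)\iy$. Eqs.~(\ref{rot}) and (\ref{der}) therefore give
\begin{equation}
\begin{aligned}
\dd\,[f]\Yd&=\zeta[b_{1-\gamma}f]Y^{-}+\xi[b_{\gamma}f]Y^{+}, & \delta\,[f]\Yd&=0,\\
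\delta\,[f]\Yu&=\xi[b_{1-\gamma}f]Y^{-}-\zeta[b_{\gamma}f]Y^{+}, & \dd\,[f]\Yu&=0,\\
\dd\,[f]Y^{-}&=\xi[b_{\gamma-1}f]\Yu, & \delta\,[f]Y^{-}&=\zeta[b_{\gamma-1}f]\Yd,\\
\dd\,[f]Y^{+}&=-\zeta[b_{-\gamma}f]\Yu, & \delta\,[f]Y^{+}&=\xi[b_{-\gamma}f]\Yd .
\end{aligned}
\label{act}
\end{equation}
Finite sums of forms $[f]Y$ with $f\in C_c^{\infty}(0,T)$ are a core for $\dd^{\dagger}$ and $\delta^{\dagger}$. Indeed, for $D\geq2$ a compactly supported smooth form is an $H^{1}$ limit of forms vanishing near the origin, and the angular expansion of such a form converges together with its derivatives. Consequently $A$, $B$ and $\mathcal{H}$ are orthogonal direct sums over the basis elements $w$.

Using $dr/dt=s$ and $ds/dt=-\kappa r$, we find the differential expressions
\begin{align*}
h_{\gamma,\nu}\equiv b_\gamma^{\dagger}b_\gamma&=-\frac{d^{2}}{dt^{2}}+\frac{\gamma(\gamma-1)}{r^{2}}+\nu(\nu-\kappa)\frac{r^{2}}{s^{2}}-\kappa\gamma^{2}-(2\gamma+1)\nu,\\
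b_\gamma b_\gamma^{\dagger}&=-\frac{d^{2}}{dt^{2}}+\frac{\gamma(\gamma+1)}{r^{2}}+\nu(\nu+\kappa)\frac{r^{2}}{s^{2}}-\kappa\gamma^{2}-(2\gamma-1)\nu .
\end{align*}
Comparing the constants yields three identities, of which the second is the familiar shape invariance of the P\"oschl-Teller potential \cite{CKS}:
\begin{align}
b_{1-\gamma}^{\dagger}b_{1-\gamma}&=h_{\gamma,\nu}+(u+v)(2\nu+\kappa), \label{id1}\\
b_{\gamma-1}b_{\gamma-1}^{\dagger}&=h_{\gamma,\nu+\kappa}+4(\nu+\kappa\gamma), \label{id2}\\
b_{-\gamma}b_{-\gamma}^{\dagger}&=b_{\gamma-1}b_{\gamma-1}^{\dagger}+(u+v)\tau . \label{id3}
\end{align}

It remains to recall the spectrum of $h_{\gamma,\nu}$. The discussion applies equally with $\nu+\kappa$ in place of $\nu$. Setting $f=r^{\gamma}s^{\nu/\kappa}\Xi(\rho)$ and $\rho=r^{2}$ in $h_{\gamma,\nu}f=\lambda f$ gives
\begin{equation}
\rho(1-\kappa\rho)\Xi''+\left[\gamma+\tfrac12-(\nu+\kappa\gamma+\kappa)\rho\right]\Xi'+\tfrac14\lambda\,\Xi=0 .
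\label{hyp}
\end{equation}
Polynomial solutions occur at $\lambda=4n[\nu+\kappa(n+\gamma)]$, $n=0,1,\dots$, and lead to
\begin{equation}
R_n^{\gamma,\nu}=r^{\gamma}s^{\nu/\kappa}\,{}_2F_1\!\left(-n,\,n+\gamma+\frac{\nu}{\kappa};\,\gamma+\frac12;\,\kappa r^{2}\right).
\end{equation}
For $\kappa=0$ the last factor is ${}_1F_1(-n;\gamma+\frac12;\nu r^{2})$. For $\kappa\geq0$ these factors are Jacobi or Laguerre polynomials, so the $R_n^{\gamma,\nu}$ are an orthogonal basis of $L^{2}(0,T)$.

For $\kappa\leq0$ both endpoints are in the limit-point case, since $\gamma(\gamma-1)\geq3/4$ and the potential is bounded below at infinity. The self-adjoint realization is then unique \cite{Weidmann}. For $\kappa<0$ the potential tends exponentially in $t$ to $\lambda^{\infty}=(\nu+\kappa\gamma)^{2}/|\kappa|$. Hence $[\lambda^{\infty},\infty)$ is simple and purely absolutely continuous spectrum, and only isolated eigenvalues lie below it \cite{Weidmann}. The threshold is not an eigenvalue, because the solutions there behave as $1$ and $t$.

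To find the eigenvalues for $\kappa<0$, put $\lambda=\lambda^{\infty}-|\kappa|e^{2}$ with $e>0$. The regular solution of (\ref{hyp}) is ${}_2F_1(c_+,c_-;\gamma+\frac12;\kappa\rho)$, where $c_\pm=\frac12(\gamma+\nu/\kappa\pm e)$. At large $r$ the function $f$ grows as $r^{e}$, with a coefficient proportional to $1/[\Gamma(c_+)\Gamma(\gamma+\frac12-c_-)]$. The second argument is positive, both for $\nu$ and for $\nu+\kappa$. Thus $f$ is square integrable exactly when $c_+=-n$, in which case $f=R_n^{\gamma,\nu}$ decays as $r^{-e}$. The condition $e>0$ becomes $\nu+\kappa(2n+\gamma)>0$.

For integers $n,\ell\geq0$ we therefore define
\begin{equation}
\lambda_{n\ell}=4n\left[\nu+\kappa\left(n+\ell+\frac{D-1}{2}\right)\right],\qquad
\lambda_\ell^{\infty}=\frac{1}{|\kappa|}\left[\nu+\kappa\left(\ell+\frac{D-1}{2}\right)\right]^{2}\quad(\kappa<0),
\label{lam}
\end{equation}
and call the pair $(n,\ell)$ \emph{admissible} if
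\begin{equation}
\nu+\kappa\left(2n+\ell+\frac{D-1}{2}\right)>0 .
\label{adm}
\end{equation}
Every pair is admissible when $\kappa\geq0$. Let $\Sigma_\ell$ consist of the admissible $\lambda_{n\ell}$ together with, for $\kappa<0$, the continuum $[\lambda_\ell^{\infty},\infty)$. Let $\Sigma'_\ell$ be defined in the same way with $n\geq1$. Then $h_{\gamma,\nu}$ has spectrum $\Sigma_k$. Replacing $\nu$ by $\nu+\kappa$ and adding $4(\nu+\kappa\gamma)$ shows that the operator (\ref{id2}) has spectrum $\Sigma'_{k-1}$. Its eigenfunction for $\lambda_{n,k-1}$ is $R_{n-1}^{\gamma,\nu+\kappa}$.

\section{Tensor DKP oscillator}

The components $F$ and $G$ have rank $p$, so the sectors that occur are those with $q=p+1$, $q=p-1$ and $q=p$.

For $q=p+1$, both components are proportional to $\Yd$. By (\ref{act}) and (\ref{id1}), $B=0$ and
\[
A=\zeta^{2}b_{1-\gamma}^{\dagger}b_{1-\gamma}+\xi^{2}b_\gamma^{\dagger}b_\gamma=h_{\gamma,\nu}+(k+p)(2\nu+\kappa).
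\]
This is the self-adjoint realization described in Sect.~4. For $\kappa\leq0$ there is no other. For $\kappa>0$ the forms $[R_n^{\gamma,\nu}]\Yd$ are $s^{\nu/\kappa}$ times polynomials, so they lie in the domain of $A$, and they are complete in the sector. Eq.~(\ref{AB}) reduces to $E^{2}=m^{2}+A$, and the bound states are
\begin{equation}
F=[R_n^{\gamma,\nu}]\Yd,\qquad G=\frac{E}{m}F,\qquad H=-\frac{z}{m}\,\dd F,\qquad \phi=0 .
\label{wI}
\end{equation}

For $q=p-1$, both components are proportional to $\Yu$. The same argument gives $A=0$, $B=h_{\gamma,\nu}+(k+D-p)(2\nu+\kappa)$ and $E^{2}=m^{2}+B$. The bound states are
\begin{equation}
G=[R_n^{\gamma,\nu}]\Yu,\qquad F=\frac{E}{m}G,\qquad \phi=-\frac{z}{m}\,\delta G,\qquad H=0 .
\label{wII}
\end{equation}

For $q=p\geq1$, each of $F$ and $G$ has two radial components, along $Y^{-}$ and $Y^{+}$, and $A$ and $B$ in general do not commute. By (\ref{act}),
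\begin{equation}
\dd^{\dagger}[f]\Yu=\xi[b_{\gamma-1}^{\dagger}f]Y^{-}-\zeta[b_{-\gamma}^{\dagger}f]Y^{+},\qquad
\delta^{\dagger}[f]\Yd=\zeta[b_{\gamma-1}^{\dagger}f]Y^{-}+\xi[b_{-\gamma}^{\dagger}f]Y^{+}.
\label{adj}
\end{equation}
We shall show that, apart from one possible zero mode, $A$ and $B$ are $2\times2$ matrix functions of one scalar operator. The tool is the polar decomposition, as in the commutation method \cite{Deift}, applied to the two operators $b^{\dagger}$ at once.

By (\ref{id3}), for $f\in C_c^{\infty}(0,T)$,
\[
\|b_{-\gamma}^{\dagger}f\|^{2}=\|b_{\gamma-1}^{\dagger}f\|^{2}+(u+v)\tau\|f\|^{2}.
\]
The closures of $b_{\gamma-1}^{\dagger}$, of $b_{-\gamma}^{\dagger}$ and of the two operators (\ref{adj}) therefore have the same domain. Taking $b_{\gamma-1}$ and $b_{-\gamma}$ to be the adjoints of these closures, we obtain the self-adjoint operators
\[
K=b_{\gamma-1}b_{\gamma-1}^{\dagger},\qquad K'=b_{-\gamma}b_{-\gamma}^{\dagger}=K+(u+v)\tau .
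\]
Here $K$ is the Friedrichs extension of (\ref{id2}), and the common domain is that of $K^{1/2}$.

The spectrum of $K$ is $\Sigma'_{k-1}$. For $\kappa\leq0$ this follows from uniqueness of the realization. For $\kappa>0$ the forms $[R_{n-1}^{\gamma,\nu+\kappa}]\Yu$ are $s^{\nu/\kappa+1}$ times polynomials and so lie in the domain of $\dd^{\dagger}$. The complete system $R_{n-1}^{\gamma,\nu+\kappa}$ thus belongs to the domain of $K^{1/2}$, and hence consists of eigenfunctions of $K$.

Neither $K$ nor $K'$ has a kernel. For $K$, this holds because $\lambda_{n,k-1}>0$ for admissible $n\geq1$. For $K'$ it is then clear if $\tau\geq0$. If $\tau<0$, then $\kappa>0$ and the eigenvalues of $K'$ are
\[
\lambda_{n,k-1}+(2\gamma-1)\tau=(2n+2\gamma-1)\left[2\nu+(2n-1)\kappa\right]>0 .
\]
In the polar decompositions
\[
b_{\gamma-1}^{\dagger}=V_-K^{1/2},\qquad b_{-\gamma}^{\dagger}=V_+K'^{1/2},
\]
the factors $V_-$ and $V_+$ are therefore isometries. Their ranges are the orthogonal complements of $\ker b_{\gamma-1}$ and $\ker b_{-\gamma}$.

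The solution $r^{-\gamma}s^{\nu/\kappa}$ of $b_{-\gamma}f=0$ is not square integrable at the origin, so $V_+$ is unitary. The solution $r^{\gamma-1}s^{\nu/\kappa}$ of $b_{\gamma-1}f=0$ is square integrable exactly when $(0,k-1)$ is admissible. In that case it is annihilated by both $\dd$ and $\delta$, and it gives the states
\begin{equation}
F=s^{\nu/\kappa}w(y),\qquad G=\pm F,\qquad \phi=H=0,\qquad E=\pm m .
\label{wIV}
\end{equation}

We identify the rest of the sector with two copies of $L^{2}(0,T)$ through $V_-\oplus V_+$, and pass to the representation in which $K$ is multiplication by $\lambda$. By (\ref{adj}), $\dd^{\dagger}$ and $\delta^{\dagger}$ become multiplication by the columns
\[
x_1=\begin{pmatrix}\xi\sqrt{\lambda}\\ -\zeta\sqrt{\lambda'}\end{pmatrix},\qquad
x_2=\begin{pmatrix}\zeta\sqrt{\lambda}\\ \xi\sqrt{\lambda'}\end{pmatrix},\qquad \lambda'=\lambda+(u+v)\tau .
\]
Thus $A=x_1x_1^{T}$ and $B=x_2x_2^{T}$, with
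\begin{equation}
|x_1|^{2}=\lambda+u\tau,\qquad |x_2|^{2}=\lambda+v\tau,\qquad x_1\cdot x_2=-\sqrt{uv}\,\tau .
\label{gram}
\end{equation}
The Hamiltonian is now multiplication by a $4\times4$ matrix, which is Hermitian for the scalar product inherited from $\mathcal{K}$. By (\ref{AB}) its eigenvalues come in pairs $\pm E$, where $m^{2}E^{2}$ is an eigenvalue of $(m^{2}+x_2x_2^{T})(m^{2}+x_1x_1^{T})$. The trace and determinant of this product are
\[
2m^{4}+m^{2}\left(|x_1|^{2}+|x_2|^{2}\right)+(x_1\cdot x_2)^{2},\qquad m^{4}\left(m^{2}+|x_1|^{2}\right)\left(m^{2}+|x_2|^{2}\right).
\]
The characteristic equation is therefore
\begin{equation}
\left(E^{2}-m^{2}-\lambda-u\tau\right)\left(E^{2}-m^{2}-\lambda-v\tau\right)=\frac{uv\,\tau^{2}}{m^{2}}E^{2}.
\label{quartic}
\end{equation}

For a bound state, $\lambda=\lambda_{n,k-1}$ with $n\geq1$. Then $E^{2}\neq m^{2}$, because $E^{2}=m^{2}$ in (\ref{quartic}) would require $\lambda\lambda'=0$. Put $\chi=R_{n-1}^{\gamma,\nu+\kappa}$, and let $U_1=\dd^{\dagger}[\chi]\Yu$ and $U_2=\delta^{\dagger}[\chi]\Yd$ be given by (\ref{adj}). The wave function is
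\begin{equation}
\begin{gathered}
H=-zC_1[\chi]\Yu,\qquad \phi=-zC_2[\chi]\Yd,\\
F=\frac{mC_1U_1+EC_2U_2}{E^{2}-m^{2}},\qquad G=\frac{EC_1U_1+mC_2U_2}{E^{2}-m^{2}} .
\end{gathered}
\label{wIII}
\end{equation}
Indeed, (\ref{dyn}) holds identically, and by (\ref{gram}) the constraints (\ref{con}) become
\[
\begin{pmatrix}E^{2}-m^{2}-\lambda-u\tau&\sqrt{uv}\,\tau E/m\\ \sqrt{uv}\,\tau E/m&E^{2}-m^{2}-\lambda-v\tau\end{pmatrix}
\begin{pmatrix}C_1\\ C_2\end{pmatrix}=0,
\]
whose solvability condition is (\ref{quartic}).

Finally, for $q=p=0$ we have $k=1$, and only $Y^{-}$ is present. Here $B=0$, while $A$ vanishes on $\ker b_{\gamma-1}$ and equals $V_-KV_-^{\dagger}$ on its complement. Hence $E^{2}=m^{2}+\lambda$ with $\lambda\in\Sigma_0$. The bound states are those of (\ref{wI}) with $F=[R_n^{\gamma-1,\nu}]Y^{-}$.

These sectors exhaust $\mathcal{K}$. Solving (\ref{quartic}), we arrive at our main result.

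\medskip
\noindent\emph{For $D\geq2$, $1\leq p\leq D-1$ and every real $\kappa$, the Hamiltonian is the orthogonal sum, over $k=1,2,\dots$, of the following four families. Each occurs with both signs of $E$:}
\begin{align}
E^{2}&=m^{2}+\lambda+(k+p)(2\nu+\kappa), && \lambda\in\Sigma_k, && N_k^{p+1}\text{ copies}, \label{I}\\
E^{2}&=m^{2}+\lambda+(k+D-p)(2\nu+\kappa), && \lambda\in\Sigma_k, && N_k^{p-1}\text{ copies}, \label{II}\\
E_\pm^{2}&=m^{2}+\lambda+\sigma_k\pm\sqrt{\sigma_k^{2}+2\Delta_k\lambda}, && \lambda\in\Sigma'_{k-1}, && N_k^{p}\text{ copies each}, \label{III}\\
E^{2}&=m^{2}, && (0,k-1)\text{ admissible}, && N_k^{p}\text{ copies}, \label{IV}
\end{align}
\emph{where}
\[
\Delta_k=\frac{(k+p-1)(k+D-p-1)\,\tau^{2}}{2m^{2}},\qquad \sigma_k=\left(k+\frac D2-1\right)\tau+\Delta_k .
\]
\emph{For $p=0$ only the family (\ref{I}) occurs, and it is extended to $k=0$ with multiplicity one.}
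\medskip

For $\kappa\geq0$ the sets $\Sigma_\ell$ are discrete, so the bound states constructed above span $\mathcal{K}$. When $p\geq1$, the levels $E=\pm m$ are then infinitely degenerate. The states (\ref{wIV}) have $\phi=H=0$ and are missed if $F$ and $G$ are eliminated by dividing by $E^{2}-m^{2}$.

For $\kappa<0$ we have $\tau>0$ and $\sigma_k>\Delta_k$, which implies
\[
\frac{dE_\pm^{2}}{d\lambda}=1\pm\frac{\Delta_k}{\sqrt{\sigma_k^{2}+2\Delta_k\lambda}}>0 .
\]
Every branch in (\ref{I})--(\ref{III}) thus contributes a half-line of absolutely continuous spectrum for each sign of $E$, and there is no singular continuous spectrum. The thresholds are obtained by putting $\lambda=\lambda_k^{\infty}$ in (\ref{I}) and (\ref{II}), and $\lambda=\lambda_{k-1}^{\infty}$ in (\ref{III}).

The bound states for $\kappa<0$ can be counted. A form $s^{\nu/\kappa}\Pi$ is square integrable exactly when the degree of the polynomial $\Pi$ is less than $\nu/|\kappa|-(D-1)/2$. Let $\mathcal{P}$ be the finite-dimensional space of such $p$-forms. By (\ref{poly}), every bound state found above has $F,G\in\mathcal{P}$. Conversely, $\mathcal{P}$ lies in the domains of $A$ and $B$ and is invariant under both, so $\mathcal{P}\oplus\mathcal{P}$ is spanned by bound states. Half of them have positive energy. Their number is therefore
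\begin{equation}
\dim\mathcal{P}=\binom{D}{p}\binom{N_*+D}{D},\qquad N_*=\max\left\{N\in\mathbb{Z}:\ N<\frac{\nu}{|\kappa|}-\frac{D-1}{2}\right\},
\label{count}
\end{equation}
provided $N_*\geq0$. If $(D-1)|\kappa|\geq2\nu$, there are no bound states. A finite number of bound states was also found for the Dirac-Landau problem in the anti-Snyder model \cite{Ching}.

The speed of light is restored by $E\to E/c$ and $m\to mc$ at fixed $\nu$ and $\kappa$. As $c\to\infty$, the two levels (\ref{III}) give $E-mc^{2}\to\lambda/2m$ and $\lambda'/2m$. Their spin-orbit splitting is
\begin{equation}
\frac{\lambda'-\lambda}{2m}=(2k+D-2)\left[\hbar\omega-\frac{\hbar^{2}(\alpha+\eta m^{2}\omega^{2})}{2m}\right].
\end{equation}
At finite $c$, Eq.~(\ref{III}) shows that the two levels coincide if and only if $\tau=0$, that is, $\hbar(\alpha+\eta m^{2}\omega^{2})=2m\omega$. This happens simultaneously for all $n$, $k$, $p$ and $D$.

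\section{Scalar and vector DKP oscillators}

We now set $D=3$, so that $N_k^{1}=N_k^{2}=2k+1$. For $p=0$ the label $k$ is the total angular momentum $J$, and the discrete part of (\ref{I}) is
\begin{equation}
E^{2}=m^{2}+2\nu(2n+J)+\kappa\left[4n^{2}+4n(J+1)+J\right],\qquad J\geq0 .
\label{s0}
\end{equation}
For $p=1$ the same family gives the natural-parity levels,
\begin{equation}
E^{2}=m^{2}+2\nu(2n+J+1)+\kappa\left[4n^{2}+4n(J+1)+J+1\right],\qquad J\geq1 .
\label{nat}
\end{equation}
Both formulas agree with \cite{HMB}. The value $J=0$ is excluded in (\ref{nat}), because the vector harmonic $Y_{JJ1}^{M}$ does not exist for $J=0$.

The unnatural-parity states with $J\geq1$ are the families (\ref{III}) and (\ref{IV}) with $k=J$. Their discrete levels are $E^{2}=m^{2}$ and
\begin{equation}
E_\pm^{2}=m^{2}+4n[\nu+\kappa(n+J)]+\sigma_J\pm\sqrt{\sigma_J^{2}+\frac{4nJ(J+1)(2\nu-\kappa)^{2}[\nu+\kappa(n+J)]}{m^{2}}},
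\label{unnat}
\end{equation}
where $n\geq1$ and
\[
\sigma_J=\left(J+\frac12\right)(2\nu-\kappa)+\frac{J(J+1)(2\nu-\kappa)^{2}}{2m^{2}} .
\]
The case $\eta=0$ is the problem of \cite{FMM}, and $\alpha=0$ is the flat Snyder model. For $\kappa=0$, Eq.~(\ref{quartic}) becomes
\[
E^{2}-m^{2}=(4n+2J+1)\hbar m\omega\pm\hbar\omega\sqrt{m^{2}+4J(J+1)E^{2}},\qquad n\geq1,
\]
which is the quantization condition of the undeformed coupled radial equations \cite{NB,Kulikov}.

The states with $J=0$ form the family (\ref{II}) with $k=1$:
\begin{equation}
E^{2}=m^{2}+(2n+3)\left[2\nu+(2n+1)\kappa\right],\qquad n\geq0 .
\label{J0}
\end{equation}
The lowest level can be checked directly from (\ref{poly}). For the vector field $G=s^{\nu/\kappa}\,y$ one has $\dd G=0$, $\delta G=3s^{\nu/\kappa+1}$ and $BG=3(2\nu+\kappa)G$. Eq.~(\ref{J0}) replaces the two $J=0$ series of \cite{HMB}. The first of these, $E^{2}=m^{2}+2\nu(2n+2)+4n(n+1)\kappa$, does not follow from the radial equation for $\Phi_0$ given there, whose eigenvalues are in fact (\ref{J0}). The second belongs to the component $H_0$, which multiplies $Y_{JJ1}^{M}$ and is absent at $J=0$.

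For $\kappa<0$, condition (\ref{adm}) restricts the quantum numbers as follows:
\[
\begin{array}{ll}
2n+J+1<\nu/|\kappa| & \text{in (\ref{s0}) and (\ref{nat})},\\[2pt]
2n+J<\nu/|\kappa| & \text{in (\ref{unnat}), and with $n=0$ for $E^{2}=m^{2}$},\\[2pt]
2n+2<\nu/|\kappa| & \text{in (\ref{J0})}.
\end{array}
\]
These bounds are stronger than the requirement $E^{2}\geq0$ imposed in \cite{HMB}. Beyond them the polynomial solutions are not normalizable, and the rest of the spectrum is the continuum of Sect.~5. By (\ref{gap}), $E^{2}$ never falls below $m^{2}$.

\section{Conclusion}

We have obtained the spectral decomposition of the DKP oscillator with the Snyder-de Sitter algebra in every dimension $D\geq2$ and for every rank of the field. The deformation enters the energies only through $\kappa=\hbar^{2}(\alpha+\eta m^{2}\omega^{2})$. The coupled sector is solvable because the partner operators of its two orbital channels differ by a constant, Eq.~(\ref{id3}). This reduces the Hamiltonian to a matrix function of one P\"oschl-Teller operator, for bound and continuum states alike.

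For $\kappa\geq0$ the explicit eigenfunctions are complete. For $\kappa<0$ the oscillator has the finite number (\ref{count}) of positive-energy bound states, the rest of its spectrum is absolutely continuous, and binding disappears at $(D-1)|\kappa|=2\hbar m\omega$. In all cases the energies are real and satisfy $|E|\geq mc^{2}$. The Snyder, constant-curvature and undeformed oscillators are the special cases $\alpha=0$, $\eta=0$ and $\alpha=\eta=0$.

\end{document}
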